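\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dist}{\varrho}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Global quasiconformal mappings of rigid Carnot groups]{Rational functions and global quasiconformal mappings of rigid Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cowling and Ottazzi that global $C^2$ quasiconformal mappings of rigid Carnot groups are affine, using neither quasisymmetry nor the dynamics of flows.
\end{abstract}

\maketitle

\section{Introduction}

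Carnot groups are the flat spaces of sub-Riemannian geometry.
Some of them, such as the Euclidean spaces and the Heisenberg groups, have a great many quasiconformal mappings; for the latter, see the work of A.~Kor\'anyi and H.~M.~Reimann \cite{KR}.
Others have very few, as P.~Pansu \cite{Pansu} discovered.
This paper is about rigid Carnot groups, whose contact vector fields form a finite-dimensional space.
The prolongation theory of N.~Tanaka \cite{Tanaka} shows that these vector fields are then polynomial.
K.~Yamaguchi \cite{Yamaguchi} decided which of the groups arising from simple Lie algebras are rigid, and A.~Ottazzi and B.~Warhurst \cite{OW} gave a general criterion.

M.~G.~Cowling and A.~Ottazzi \cite[Theorem 5.1]{CO} proved that every global $C^2$ quasiconformal mapping of a rigid Carnot group is affine, and showed by example that this can fail for contact mappings.
Their proof, the only one known to us, starts from the theorem of J.~Heinonen and P.~Koskela \cite{HK} that global quasiconformal mappings are quasisymmetric.
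Equicontinuity estimates and a long analysis of trajectories then limit the polynomial vector fields that can generate uniformly quasiconformal flows, and the mapping is recovered from its action on these fields.

Here we work with the mapping itself.
Its Jacobian is the reciprocal of a polynomial $P$, and its first-layer coordinates are rational functions with denominator $P$.
If $P$ were not constant, then the image of some horizontal line would be traversed with speed tending to $0$.
However, when the derivative of a rational function of $t$ tends to $0$, it is $O(t^{-2})$.
A half-line would therefore have an image of finite length, which is impossible.
So $P$ is constant, and the theorem reduces to the fact that bounded polynomials are constant.

The only substantial result that we quote for this proof is Tanaka's, which is also used in \cite{CO}.
Transporting contact vector fields by the mapping is a standard device \cite{OW, CO}.
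The way in which we deduce rationality is adapted from A.~Isaev and W.~Kaup \cite[Proposition 2.1]{IK}, who treat holomorphic maps; see also M.~Koecher \cite{Koecher}.
What seems to be new is the use of rationality along horizontal lines to control the Jacobian.

The remainder of this section contains definitions and three standard lemmas, with their proofs.
Section 2 deals with rationality, and Section 3 completes the proof.
Section 4 is a supplement: it gives a short proof of the result on vector fields in \cite{CO} that our argument bypasses.

\subsection{Carnot groups}

\subsubsection{Stratified groups}
Let $G$ be a connected, simply connected Lie group of dimension $n \geq 3$, with stratified Lie algebra $\g = \g_{-1} \oplus \dots \oplus \g_{-\ell}$; thus $[\g_{-1}, \g_{-k}] = \g_{-k-1}$ and $\g_{-\ell-1} = \{0\}$.
Every element of $G$ is a finite product of elements of $\exp \g_{-1}$.
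Let $\pi_k$ be the projection onto $\g_{-k}$, and put
\[
\pi = \pi_1, \qquad \delta_s = \sum_k s^k \pi_k, \qquad Q = \sum_k k \dim \g_{-k}.
\]
We identify $G$ with $\g$ by the exponential map, and $\g$ with $\R^n$ by a basis $X_1, \dots, X_n$ adapted to the strata.
Polynomials, the derivative $Df$, the Jacobian $J_f = \det Df$ and Lebesgue measure all refer to these coordinates.
By the Baker--Campbell--Hausdorff formula, the product is polynomial, $\pi(pq) = \pi p + \pi q$, and left and right translations have Jacobian $1$.

Let $\tilde X$ and $\breve X$ be the left- and right-invariant vector fields equal to $X$ at the identity $e$.
Let $M(p)$ be the matrix with columns $\breve X_1(p), \dots, \breve X_n(p)$, which is the derivative at $e$ of right translation by $p$, and let $E(p) = \sum_k k \pi_k p$ be the generator of the dilations $\delta_s$.
Then
\begin{equation}\label{eq:frame}
\det M(p) = 1, \qquad \pi M(p) = \pi, \qquad \pi E(p) = \pi p .
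\end{equation}

\subsubsection{The distance}
The \emph{horizontal} vectors at $p$ are the $\tilde X(p)$ with $X \in \g_{-1}$.
Such a vector is determined by its projection, since $\pi \tilde X(p) = X$.
Given a Euclidean norm on $\g_{-1}$, the length of a horizontal curve $c$ is $\int \|(\pi \circ c)'(t)\| \, dt$, and the Carnot--Carath\'eodory distance $\dist(p,q)$ is the infimum of the lengths of such curves from $p$ to $q$.
It is left-invariant, is multiplied by $s$ under $\delta_s$, and has the same open sets and bounded sets as the Euclidean distance.
The open ball $B(p,s)$ is connected and has volume $\omega s^Q$, where $\omega$ is a constant.
Clearly $\|\pi p - \pi q\| \leq \dist(p,q)$, and hence $\dist(p \exp tX, p) = \|tX\|$ when $X \in \g_{-1}$.

\subsubsection{Contact and affine maps}
A $C^1$ map is \emph{contact} if its derivative takes horizontal vectors to horizontal vectors.
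A map is \emph{affine} if it is a strata-preserving automorphism followed by a left translation.

\begin{lemma}\label{lem:affine}
Let $f$ be a $C^1$ contact homeomorphism of $G$.
If $\tilde X(\pi \circ f)$ is constant for each $X \in \g_{-1}$, then $f$ is affine.
\end{lemma}

\begin{proof}
Call the constant $TX$.
After a left translation, $f(e) = e$.
The curve $t \mapsto f(p \exp tX)$ is horizontal and its projection has velocity $TX$, so it is an integral curve of $\widetilde{TX}$.
Thus
\[
f(p \exp X) = f(p) \exp (TX) = f(p) f(\exp X)
\quad \forall p \in G \quad \forall X \in \g_{-1}.
\]
As $\exp \g_{-1}$ generates $G$, the map $f$ is an automorphism.
Its differential preserves $\g_{-1}$, and therefore every stratum.
\end{proof}

\subsection{Quasiconformal maps}
For a homeomorphism $f$ of $G$ onto itself, let $L(p,s)$ and $l(p,s)$ be the maximum and minimum of $\dist(f(q), f(p))$ over the sphere $\{q : \dist(q,p) = s\}$.
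We call $f$ a \emph{global $\lambda$-quasiconformal map} if
\[
\limsup_{s \to 0+} \frac{L(p,s)}{l(p,s)} \leq \lambda \quad \forall p \in G.
\]
The requirement that $f$ be a homeomorphism is the usual one, and is implicit in \cite{CO}.
We do not assume that the inverse of a differentiable quasiconformal map is differentiable.

The following classical volume estimate is all that we need.

\begin{lemma}\label{lem:distortion}
Let $f$ be a global $\lambda$-quasiconformal map of class $C^1$.
Then $f$ is contact, $J_f$ is not identically zero, and
\begin{equation}\label{eq:distortion}
\| \tilde X (\pi \circ f)(p) \| \leq \lambda \, |J_f(p)|^{1/Q}
\end{equation}
for all $p \in G$ and all unit vectors $X \in \g_{-1}$.
\end{lemma}

\begin{proof}
The preimage of $B(f(p), l(p,s))$ is connected, contains $p$, and misses the sphere of radius $s$ about $p$, so it lies in $B(p,s)$.
Hence
\[
0 < \omega \, l(p,s)^Q \leq \vol f(B(p,s)) \leq \int_{B(p,s)} |J_f| = \omega s^Q \bigl( |J_f(p)| + o(1) \bigr)
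\]
as $s \to 0+$.
It follows that $J_f \not\equiv 0$ and that
\begin{equation}\label{eq:lip}
\limsup_{s \to 0+} L(p,s)/s \leq \lambda \, |J_f(p)|^{1/Q}.
\end{equation}
The curve $c(s) = f(p)^{-1} f(p \exp sX)$ satisfies $\dist(c(s), e) \leq L(p,s)$.
So $\delta_{1/s} c(s)$ stays bounded as $s \to 0+$, that is, $\pi_k c(s) = O(s^k)$ for each $k$.
Thus $c'(0) \in \g_{-1}$, and $f$ is contact.
Finally, $(\pi \circ c)'(0) = \tilde X(\pi \circ f)(p)$ and $\|\pi c(s)\| \leq L(p,s)$, so \eqref{eq:lip} gives \eqref{eq:distortion}.
\end{proof}

\subsection{Tanaka prolongation}
A $C^1$ vector field $V$ is \emph{contact} (``precontact'' in \cite{CO}) if $[V,Y]$ is horizontal for all horizontal $C^1$ vector fields $Y$.
By the Leibniz rule, it is enough to test this on one $C^1$ frame of the horizontal bundle.
The fields $\breve X_i$ and $E$ are contact, since $[\breve X_i, \tilde X] = 0$ and $[E, \tilde X] = -\tilde X$ for $X \in \g_{-1}$.

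The Tanaka prolongation of $\g$ is the largest graded Lie algebra with negative part $\g$ in which no nonzero element of nonnegative degree commutes with $\g_{-1}$.
Formally, $G$ is \emph{rigid} if this algebra is finite-dimensional.
We use Tanaka's theorem in the following form (see \cite{Tanaka} and \cite[Section 2]{Yamaguchi}): \emph{if $G$ is rigid, then there is a finite-dimensional space $\mathfrak{p}$ of polynomial vector fields on $G$ such that every $C^\infty$ contact vector field on a connected open set is the restriction of an element of $\mathfrak{p}$.}

As in \cite{OW}, smoothing extends this to $C^1$ fields.

\begin{lemma}\label{lem:polynomial}
If $G$ is rigid, then every $C^1$ contact vector field $V$ on a connected open set $\Omega$ is the restriction of a polynomial vector field.
\end{lemma}

\begin{proof}
Write $V = \sum v_i \tilde X_i$ and $v = \sum v_i X_i$.
The contact condition says that $\tilde X v + [X,v]$ takes values in $\g_{-1}$ for all $X \in \g_{-1}$, and so it is linear and left-invariant.
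Let $B$ be a ball with closure in $\Omega$, and let $(\varphi_\epsilon)$ be a smooth approximate identity with supports shrinking to $e$.
For small $\epsilon$, the smooth functions $p \mapsto \int \varphi_\epsilon(q) v(qp) \, dq$ satisfy the same condition on $B$, and they converge uniformly to $v$ there.
Finite-dimensional spaces are closed, so $V$ agrees on $B$ with an element of $\mathfrak{p}$.
This element does not depend on $B$, because $\Omega$ is connected and polynomials that agree on a nonempty open set are equal.
\end{proof}

\section{Global contact maps}

In this section, we pull back the fields $\breve X_i$ and $E$ by a contact map, and solve the resulting linear equations for the map.

\begin{lemma}\label{lem:rational}
Let $G$ be rigid, and let $f: G \to G$ be a $C^2$ contact map whose Jacobian is not identically zero.
Then there are a nowhere vanishing polynomial $P$ and a polynomial map $N : G \to \g_{-1}$ such that
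\[
J_f = 1/P \qquad\text{and}\qquad \pi \circ f = N/P .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of the open set where $J_f \neq 0$.
For a smooth vector field $W$, the pullback $f^*W = (Df)^{-1} (W \circ f)$ is a $C^1$ vector field on $\Omega$.
Pulling back preserves brackets, since $f$ is $C^2$, and preserves horizontal frames, since $f$ is contact.
Hence $f^*\breve X_1, \dots, f^*\breve X_n$ and $f^*E$ are contact, and so polynomial, by Lemma \ref{lem:polynomial}.
In other words, there are a polynomial matrix $A$ and a polynomial vector $b$ such that
\[
(Df) A = M \circ f \qquad\text{and}\qquad (Df)\, b = E \circ f \qquad\text{on } \Omega .
\]
Put $P = \det A$.
By \eqref{eq:frame}, $J_f P = 1$ on $\Omega$, and by continuity on its closure.
So $J_f$ has no zero on the closure of $\Omega$, whence $\Omega$ is closed as well as open, and $\Omega = G$.
Using \eqref{eq:frame} again,
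\[
\pi \circ f = \pi (E \circ f) = \pi (Df)\, b = \pi (M \circ f) A^{-1} b = \pi A^{-1} b ,
\]
and $P A^{-1}$ is polynomial by Cramer's rule.
\end{proof}

\section{Global quasiconformal maps}

We can now prove the theorem of Cowling and Ottazzi.

\begin{theorem}\label{thm:main}
Suppose that $G$ is a rigid Carnot group.
A $C^2$ map $f : G \to G$ is a global quasiconformal map if and only if it is affine.
\end{theorem}

\begin{proof}
An affine map and its inverse increase the lengths of horizontal curves by at most a constant factor, so affine maps are bi-Lipschitz, and hence quasiconformal.

Conversely, let $f$ be $\lambda$-quasiconformal, and write $u = \pi \circ f$.
By Lemmas \ref{lem:distortion} and~\ref{lem:rational}, $f$ is contact, and
\begin{equation}\label{eq:key}
u = N/P \qquad\text{and}\qquad \| \tilde X u \| \leq \lambda \, |P|^{-1/Q}
\end{equation}
for all unit vectors $X \in \g_{-1}$, where $N$ and $P$ are polynomial and $P$ has no zeros.

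We claim that $P$ is constant.
Otherwise, since $\exp \g_{-1}$ generates $G$, there is a line $\gamma(t) = p \exp tX$, with $X$ a unit vector in $\g_{-1}$, on which $P$ is not constant.
As $P \circ \gamma$ is a polynomial, $|P(\gamma(t))| \to \infty$ as $t \to \infty$.
By \eqref{eq:key}, $r = u \circ \gamma$ is a rational function of $t$, and $r'(t) \to 0$.
By division, $r = r_0 + r_1$, where $r_0$ is polynomial and $r_1$ is rational and vanishes at infinity.
Then $r_1'(t) = O(t^{-2})$, while the polynomial $r_0'$ tends to $0$ and so is $0$.
Therefore
\[
\dist \bigl( f(\gamma(t)), f(p) \bigr) \leq \int_0^\infty \| r'(\tau) \| \, d\tau < \infty
\quad \forall t \geq 0,
\]
because $f \circ \gamma$ is horizontal with projection $r$.
Thus $f$ maps an unbounded half-line into a compact set.
This contradicts the continuity of $f^{-1} : G \to G$, and proves the claim.

Now \eqref{eq:key} shows that $u$ is polynomial and that each $\tilde X u$ is a bounded polynomial, hence a constant.
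By Lemma \ref{lem:affine}, $f$ is affine.
\end{proof}

\begin{corollary}
The $C^2$ bi-Lipschitz maps of a rigid Carnot group onto itself are exactly the affine maps.
\end{corollary}

\begin{remark}
Second derivatives of $f$ were used only in Lemma \ref{lem:rational}, and only on the set where $J_f \neq 0$.
J.~Lelmi \cite[Theorem 1.1]{Lelmi} proved that $C^1$ contact local diffeomorphisms between open subsets of a rigid Carnot group are smooth.
With this additional input, Theorem \ref{thm:main} holds for $C^1$ maps.
\end{remark}

\section{Polynomial vector fields}

The main step in \cite{CO} is a theorem about vector fields, valid on every Carnot group.
We have not used it, but it is of independent interest, and it too has a short proof.
In this section only, we need the theorem of Heinonen and Koskela \cite{HK}: \emph{there is a homeomorphism $\eta$ of $[0,\infty)$, depending only on $G$ and $\lambda$, such that every global $\lambda$-quasiconformal map $f$ satisfies}
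\begin{equation}\label{eq:qs}
\dist(f(x), f(y)) \leq \eta \left( \frac{\dist(x,y)}{\dist(z,y)} \right) \dist(f(z), f(y))
\qquad \text{\emph{whenever} } z \neq y .
\end{equation}
The passage to the term of highest degree below is taken from \cite{CO}.
The second paragraph of the proof replaces their study of trajectories.

\begin{theorem}[{\cite[Theorem 4.1]{CO}}]
Suppose that $V$ is a polynomial vector field on a Carnot group $G$, that its flow $\phi_t$ is global, and that all the $\phi_t$ are $\lambda$-quasiconformal for the same $\lambda$.
Then every $\phi_t$ is affine; that is, $V$ lies in the Lie algebra of the affine group.
\end{theorem}

\begin{proof}
Write $|p| = \dist(p,e)$ and $V = \sum_j V^j$, where $\delta_s^* V^j = s^j V^j$.
Suppose that the highest nonzero term $V^d$ has degree $d > 0$, and let $\psi_t$ be its maximal flow.
The fields $s^{-d} \delta_s^* V$ tend to $V^d$ as $s \to \infty$, and their flows $\delta_s^{-1} \phi_{t/s^d} \delta_s$ satisfy \eqref{eq:qs}.
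Hence so does $\psi_t$, wherever it is defined.
Since $V^d(e) = 0$, for each $T > 0$ there is a point $q \neq e$ whose trajectory is defined on $[-T,T]$.
The bound $|\psi_t(p)| \leq \eta(|p|/|q|) \, |\psi_t(q)|$ prevents any trajectory from escaping in this time, so the flow $\psi_t$ is global.

Fix $\tau \in \R$ and $p \neq e$.
For $s > 1$, put $t = \tau/(s^d - 1)$ and $y = \psi_t(\delta_s p)$.
By homogeneity, $\delta_s^{-1} y = \psi_{s^d t}(p) = \psi_{t+\tau}(p)$.
Thus $\psi_{-t}$ sends $\delta_s^{-1} y$, $y$ and $e$ to $\psi_\tau(p)$, $\delta_s p$ and $e$, and \eqref{eq:qs} gives
\[
\dist(\psi_\tau(p), \delta_s p)
\leq \eta \left( \frac{\dist(\delta_s^{-1} y, y)}{|y|} \right) s |p|
\leq \eta \Bigl( \max_{|z| = 1} \dist(\delta_s^{-1} z, z) \Bigr) s |p| .
\]
Letting $s \to 1$, we find that $\psi_\tau(p) = p$.
So $V^d = 0$, a contradiction.

Therefore $V$ has no terms of positive degree, and in particular $\pi V(p)$ is a polynomial of degree at most one in $\pi p$.
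Solving the resulting linear differential equation shows that the same is true of $\pi \phi_t(p)$.
Hence $\tilde X(\pi \circ \phi_t)$ is constant for each $X \in \g_{-1}$, and Lemmas \ref{lem:distortion} and \ref{lem:affine} show that $\phi_t$ is affine.
\end{proof}

\end{document}
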